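\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hf}{\tfrac12}
\newcommand{\vc}{\bm c}
\newcommand{\vw}{\bm w}
\newcommand{\one}{\bm\iota}

\title{GARCH prediction densities for all parameters and all horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper obtains exact series for the $h$-step ahead distribution of a possibly
asymmetric GARCH(1,1) process. They require neither the lower bound on $\beta$ nor the
Gaussian innovations assumed by Abadir, Luati and Paruolo. The coefficients are the
state probabilities of an explicit Markov chain. Its invariant vector gives the
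stationary distribution whenever one exists, and the series extend to GARCH$(p,q)$.
A second formula, for innovations that are normal scale mixtures, has $n+1$ terms and
involves only finite matrices. For every strictly stationary Gaussian GARCH(1,1), with
tail index $2\kappa$, its error is at most $\exp(-\pi\sqrt{\kappa n}+O(\log n))$,
uniformly in the argument and in the horizon. The smallest error attainable by any
combination of $n$ centred normal distributions, for the stationary law or for the worst
horizon, is shown to be exactly $\exp(-\pi\sqrt{2\kappa n}+O(\log n))$.
\end{abstract}

\section{Introduction}

The models of \citet{Engle}, \citet{Boll} and \citet{GJR} specify the distribution of
an asset return one period ahead. The Value at Risk and the Expected Shortfall of a later
return $x_h$ depend on its $h$-step prediction distribution, which these models
determine only implicitly. The same is true of the stationary distribution, for which the
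classical results concern existence \citep{Nelson} and tails \citep{Kesten,Goldie}.

\citet{ALP}, henceforth ALP, found a power series for the prediction density of the
GJR-GARCH(1,1), and theirs appears to be the most general exact result available. Their
main theorem (Theorem 3.2 in the arXiv version) has three limitations. The innovations
must be Gaussian. The coefficient $\beta$ on past volatility must be at least
$\underline\beta$ for $h=3$ and at least $\max(\hf,\underline\beta)$ for $h>3$, where
$\underline\beta\le(\sqrt5-1)/2$ depends on the last observed volatility. The horizon
must be finite: each coefficient is an $(h-2)$-fold infinite sum, averaged over $2^{h-1}$
sign patterns. ALP mention the weakening of the condition on $\beta$ and the extension
to other symmetric innovations as open directions.

The first contribution of this paper is to remove the three limitations. With Gaussian
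innovations, $x_h^2$ is a mixture of scaled $\chi^2$ variables, whose weights are
obtained by applying $h-1$ times one explicit stochastic matrix. This holds for all
parameter values, including ARCH(1), IGARCH and explosive models. The same construction
gives the distribution of $x_h$ for arbitrary i.i.d.\ innovations, with no symmetry or
moment condition. The matrix has an invariant probability vector exactly when the process
has a strictly stationary version, and this vector gives the case $h=\infty$. A further
recursion covers models of any order.

The second contribution is a formula with finitely many terms and a proved error bound.
In the strictly stationary Gaussian case it reaches uniform accuracy $\delta$ at all
horizons with $O(\log^2\delta)$ terms. The stationary weights solve one linear system.

The third contribution is to determine how many terms are necessary. If the stationary
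Gaussian GARCH has tail index $2\kappa$, the least number of centred normal components
that reproduces its c.d.f.\ within $\delta$ is asymptotic to
$\log^2\delta/(2\pi^2\kappa)$. The explicit formula needs asymptotically at most twice
this number.

Several ingredients have antecedents. Negative binomial mixtures of $\chi^2$ laws go back
to \citet{RP}, and ALP give a series with positive terms for $h=2$. The Markov chain is a
branching process with geometric offspring in a random environment; the link between such
processes and random difference equations is known from \citet{KKS} and \citet{Als}.
\citet{BG} study the tails of multi-period Gaussian GARCH distributions.
\citet{DN} and \citet{KN} approximate solutions of random difference equations by
discretisation, with costs that are powers of $1/\delta$. The finite formula uses an energy
distance \citep{SR}, and the device of composing a contraction with an orthogonal
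projection on a grid appears in \citet{Row}. The nodes and the logarithmic integral
behind the bounds come from rational approximation \citep{Newman,Gan}. Blaschke products
and Gaussian quadrature are established tools for exponential sums; see \citet{BH} and
\citet{Koy}, who also reviews earlier bounds of Kammler. \citet{Li} studies best normal
scale mixtures for the logistic law.

Section \ref{s:pred} introduces the weights and their recursion, and Section \ref{s:main}
gives the exact series. Section \ref{s:stat} treats the stationary case. Section
\ref{s:fin} presents the finite formula and the optimal rate, Section \ref{s:pq} deals
with higher orders, and Section \ref{s:conc} lists what remains open. Two appendices
contain the proofs.

\section{The prediction distribution}\label{s:pred}

The GJR-GARCH(1,1) can be written as
\begin{equation}\label{model}
x_t=\sigma_t\varepsilon_t,\qquad \sigma_{t+1}^2=\omega+A_t\sigma_t^2,\qquad
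A_t:=\beta+(\alpha+\lambda1_{\varepsilon_t<0})\varepsilon_t^2 .
\end{equation}
Here $\omega,\alpha>0$ and $\beta,\lambda\ge0$, and the $\varepsilon_t$ are i.i.d.\ and
not almost surely zero. All distributions are conditional on the information at time $0$,
which fixes $\sigma_1^2\ge\omega$. The symbols $A$ and $\varepsilon$ stand for generic
copies of $A_t$ and $\varepsilon_t$, and $Z$ is a standard normal variable with c.d.f.\
$\Phi$. The c.d.f.\ and density of $x$ are $F_x$ and $f_x$. Further,
$(a)_j:=a(a+1)\cdots(a+j-1)$ with $(a)_0:=1$, and
\[
\Psi(a;c;z):=\frac1{\Gamma(a)}\int_0^\infty e^{-zt}t^{a-1}(1+t)^{c-a-1}\dd t
\]
is Tricomi's function.

For $v\ge\omega$ and $j=0,1,\dots$, define
\begin{equation}\label{weights}
\phi_j(v):=\frac{(\hf)_j}{j!}\Big(\frac\omega v\Big)^{1/2}\Big(1-\frac\omega v\Big)^j,
\qquad c_{h,j}:=\E\,\phi_j(\sigma_h^2).
\end{equation}
The $\phi_j(v)$ are negative binomial probabilities, so
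$\vc_h:=(c_{h,0},c_{h,1},\dots)'$ is a probability vector. Its starting value
$c_{1,j}=\phi_j(\sigma_1^2)$ is known. The next lemma shows that it evolves linearly.

\begin{lemma}[Recursion]\label{l:rec}
The matrix $\bm P$ with entries
\begin{equation}\label{P}
P_{kj}:=\frac{(k+\hf)_j}{j!}\,\E\frac{A^j}{(1+A)^{j+k+1/2}},\qquad k,j\ge0,
\end{equation}
has positive entries and unit row sums, and
\begin{equation}\label{rec}
\vc_h'=\vc_1'\bm P^{h-1},\qquad h\ge1 .
\end{equation}
If $\varepsilon\sim\mathrm N(0,1)$, set $z_1:=(1+\beta)/(2\alpha)$ and
$z_2:=(1+\beta)/(2\alpha+2\lambda)$. Then, with $0^0:=1$,
\begin{equation}\label{PG}
P_{kj}=\frac{(k+\hf)_j}{2\,j!}\sum_{l=1}^2\sqrt{z_l}\sum_{i=0}^j\binom ji
\frac{\beta^{j-i}(\hf)_i}{(1+\beta)^{j+k-i+1/2}}\,\Psi(i+\hf;\,i+1-j-k;\,z_l).
\end{equation}
\end{lemma}

Thus $\vc_h$ is the distribution of $N_h$, where $N_t$ is a Markov chain with transition
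matrix $\bm P$. Given $A_t$, each of $N_t$ individuals has a geometric number of children
with mean $A_t$, and a negative binomial number of immigrants is added.

ALP expand in powers of $\omega/(A_t\sigma_t^2)$, and their condition on $\beta$ keeps
this ratio from exceeding one. The expansion behind Lemma \ref{l:rec} is in powers of
$(1-\omega/\sigma_t^2)/(1+A_t)$, which always lies in $[0,1)$.

\section{Main results}\label{s:main}

\begin{thm}[Gaussian prediction density]\label{t:gauss}
Let $\varepsilon\sim\mathrm N(0,1)$. For all parameter values in \eqref{model}, all
$h\ge1$ and all real $u$,
\begin{equation}\label{dens}
f_{x_h}(u)=\frac{e^{-\rho}}{\sqrt{2\pi\omega}}\sum_{j=0}^\infty
c_{h,j}\frac{\rho^j}{(\hf)_j},\qquad \rho:=\frac{u^2}{2\omega},
\end{equation}
with $\vc_h$ given by \eqref{rec} and \eqref{PG}. Suppose that $\vc_1$ and $\bm P$ are
restricted to the indices $0,\dots,n$, and call the resulting weights and sum
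$c^{[n]}_{h,j}$ and $f^{[n]}$. Then $f^{[n]}$ increases pointwise to $f_{x_h}$, and
\[
\int|f_{x_h}-f^{[n]}|=1-\sum_{j=0}^nc^{[n]}_{h,j}.
\]
\end{thm}

No term in \eqref{dens} is negative, so the cancellation that ALP report in the tails
cannot occur. Every truncation also comes with its own exact $L^1$ error.

\begin{coro}[Risk measures and power series]\label{c:risk}
In the setting of Theorem \ref{t:gauss}, let $\Gamma(\cdot,\cdot)$ be the upper
incomplete gamma function. For $u\ge0$,
\[
F_{x_h}(-u)=\frac12\sum_{j=0}^\infty c_{h,j}\frac{\Gamma(j+\hf,\rho)}{\Gamma(j+\hf)},
\qquad
\E(-x_h1_{x_h<-u})=\sqrt{\frac\omega2}\sum_{j=0}^\infty
c_{h,j}\frac{\Gamma(j+1,\rho)}{\Gamma(j+\hf)} .
\]
Moreover, the following series converges absolutely for every $u$:
\begin{equation}\label{power}
f_{x_h}(u)=\frac1{\sqrt{2\pi\omega}}\sum_{m=0}^\infty\frac{(-\rho)^m}{m!}
\sum_{j=0}^m\frac{(-m)_j}{(\hf)_j}\,c_{h,j}.
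\end{equation}
\end{coro}

Equation \eqref{power} is the Taylor series considered by ALP, with coefficients that
are now valid for every $\beta\ge0$. The next theorem drops Gaussianity. The weights
are still computed from \eqref{rec}, and each entry of \eqref{P} is a one-dimensional
integral.

\begin{thm}[Arbitrary innovations]\label{t:gen}
For any distribution of $\varepsilon$ and any $h\ge1$, put
\[
\tau_{h,m}:=\sum_{j=0}^m\frac{(-m)_j(m+1)_j}{(\hf)_j^{\,2}}\,c_{h,j}.
\]
\begin{itemize}
\item[a.] At every continuity point $u$ of $F_{x_h}$,
\[
F_{x_h}(u)=F_\varepsilon(0)+\frac4\pi\sum_{m=0}^\infty\tau_{h,m}\int_0^{\pi/2}
\Big[F_\varepsilon\Big(\frac{u\cos\theta}{\sqrt\omega}\Big)-F_\varepsilon(0)\Big]
\cos((2m+1)\theta)\,\dd\theta .
\]
\item[b.] If $f_\varepsilon$ is continuous and of bounded variation on compact intervals,
then for every $u$
\[
f_{x_h}(u)=\frac4{\pi\sqrt\omega}\sum_{m=0}^\infty\tau_{h,m}\int_0^{\pi/2}
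f_\varepsilon\Big(\frac{u\cos\theta}{\sqrt\omega}\Big)\cos\theta\,
\cos((2m+1)\theta)\,\dd\theta .
\]
\item[c.] If $\varepsilon$ is Student's $t$, with density proportional to
$(1+u^2/b)^{-(\nu+1)/2}$, then
\[
f_{x_h}(u)=\frac1{\sqrt{b\omega}}\sum_{j=0}^\infty c_{h,j}
\frac{\Gamma(j+\frac{\nu+1}2)}{\Gamma(j+\hf)\Gamma(\frac\nu2)}
\frac{\tilde\rho^{\,j}}{(1+\tilde\rho)^{j+(\nu+1)/2}},\qquad
\tilde\rho:=\frac{u^2}{b\omega}.
\]
\end{itemize}
\end{thm}

Part a covers skewed innovations, and also the empirical distribution of residuals used in
filtered historical simulation.

\section{Stationary distribution}\label{s:stat}

Assume that $\E\log^+|\varepsilon|<\infty$. The condition for strict stationarity is
$\E\log A<0$, see \citet{Nelson}. Under it, the stationary volatility is distributed as
$\sigma_\infty^2:=\omega\sum_{k\ge0}A_1\cdots A_k$, and the stationary return as
$x_\infty:=\sigma_\infty\varepsilon$, with $\varepsilon$ independent of $\sigma_\infty$.
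Let $\bm Q$ be $\bm P$ without its row and column $0$, and let
$\bm q':=(P_{01},P_{02},\dots)$.

\begin{thm}[Stationary weights]\label{t:stat}
The matrix $\bm P$ has an invariant probability vector if and only if $\E\log A<0$. In
that case the vector is unique, it is the $\ell^1$ limit of $\vc_h$, and it equals
\begin{equation}\label{inv}
\vc_\infty'=c_{\infty,0}\Big(1,\ \sum_{m=0}^\infty\bm q'\bm Q^m\Big),
\end{equation}
where $c_{\infty,0}$ makes the entries sum to one. Formula \eqref{dens}, Corollary
\ref{c:risk} and Theorem \ref{t:gen} then hold for $h=\infty$.
\end{thm}

The sum in \eqref{inv} is the entrywise increasing limit of
$\bm q_{[n]}'(\bm I-\bm Q_{[n]})^{-1}$, where the subscript denotes restriction to the
indices $1,\dots,n$. Since $\bm P$ involves neither $\omega$ nor $\sigma_1^2$, the same is
true of $\vc_\infty$.

In the Gaussian case with $\E\log A<0$, the equation $\E A^\kappa=1$ has a unique root
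$\kappa>0$. As $\log A$ has a density and $A$ has all moments, the theorem of
\citet{Kesten} and \citet[Theorem 4.1]{Goldie} gives
\begin{equation}\label{KG}
\lim_{v\to\infty}v^\kappa\Pr(\sigma_\infty^2>v)\in(0,\infty).
\end{equation}
The returns therefore have tail index $2\kappa$. A truncation of \eqref{dens} cannot
capture this Pareto tail quickly, which motivates the next section.

\section{Finite formulae and their optimal accuracy}\label{s:fin}

Choose $0<r\le\hf$, $s>0$ and an integer $n\ge2$. Define the variances
\begin{equation}\label{nodes}
d_k:=\frac\omega2\Big(1+\frac1n\exp\frac{\pi(\sqrt n-\sqrt k)}{\sqrt s}\Big),
\qquad k=0,\dots,n,
\end{equation}
and the arrays $\bm G$, $\bm H$ and $\bm b$ with entries
\[
G_{ik}:=(d_i+d_k-\omega)^r,\qquad H_{ik}:=\E(d_i+Ad_k)^r,\qquad
b_i:=(d_i+\sigma_1^2-\omega)^r .
\]
For Gaussian innovations, $H_{ik}$ is the average over $a\in\{\alpha,\alpha+\lambda\}$ of
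\begin{equation}\label{HG}
(d_i+\beta d_k)^r\sqrt z\,\Psi(\hf;r+\tfrac32;z),\qquad z=\frac{d_i+\beta d_k}{2ad_k}.
\end{equation}
Let $\bm D$ be the $n\times(n+1)$ matrix that takes successive differences, and let $\one$
be a vector of ones. Weights $\vw_h$, which may be negative, are defined by
\begin{equation}\label{sys}
\begin{pmatrix}\bm{DG}\\ \one'\end{pmatrix}\vw_1=\begin{pmatrix}\bm{Db}\\1\end{pmatrix},
\quad
\begin{pmatrix}\bm{DG}\\ \one'\end{pmatrix}\vw_{h+1}=
\begin{pmatrix}\bm{DH}\\ \one'\end{pmatrix}\vw_h,
\quad
\begin{pmatrix}\bm D(\bm G-\bm H)\\ \one'\end{pmatrix}\vw_\infty=
\begin{pmatrix}\bm0\\1\end{pmatrix}.
\end{equation}
The finite formula is
\begin{equation}\label{Fhat}
\widehat F_h(u):=\sum_{k=0}^nw_{h,k}\,F_\varepsilon\big(u/\sqrt{d_k}\big).
\end{equation}

\begin{thm}[Error of the finite formula]\label{t:fin}
Let $\varepsilon=\sqrt W Z$ with $W>0$ independent of $Z$, and let
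$\E|\varepsilon|^{2(s+r)}<\infty$. Put $\bar a:=\E A^{r/2}$. For all parameter values and
every finite $h$, the first two systems in \eqref{sys} are nonsingular and
\begin{equation}\label{bound}
\sup_u|F_{x_h}(u)-\widehat F_h(u)|\le C\,\frac{n^{s+2}}{r^2}\,e^{-\pi\sqrt{sn}}\,S_h,
\qquad S_h:=\sum_{i=1}^h\bar a^{\,h-i}\,\E(\sigma_i^2/\omega)^{s+r}.
\end{equation}
The constant $C$ depends only on $s$ and is bounded on compact subsets of $(0,\infty)$.
If $f_\varepsilon(0)<\infty$, the same bound multiplied by $f_\varepsilon(0)/\sqrt\omega$
holds for the densities.

If $\E A^{s+r}<1$, then $\sup_hS_h<\infty$, the third system is nonsingular, and the bounds
hold for $h=\infty$ with $S_\infty:=\E(\sigma_\infty^2/\omega)^{s+r}/(1-\bar a)$.
\end{thm}

The class of innovations includes the Gaussian, Laplace and Student laws. Once the
$O(n^2)$ entries have been evaluated, $\vw_h$ costs $O(n^3\log(h+1))$ arithmetic operations
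by repeated squaring, and $\vw_\infty$ costs $O(n^3)$.

To assess the rate, compare it with the best that any finite normal scale mixture can do:
\[
\mathcal E_h(n):=\inf\Big\{\sup_u\Big|F_{x_h}(u)-\sum_{k=1}^nw_k\Phi\big(u/\sqrt{d_k}\big)\Big|
\ :\ w_k\in\mathbb R,\ d_k>0\Big\}.
\]
In this infimum both the weights and the variances are free.

\begin{thm}[Optimal rate]\label{t:opt}
Let $\varepsilon\sim\mathrm N(0,1)$ and $\E\log A<0$. There is a constant $C$, depending
on the parameters and on $\sigma_1^2$, such that the following hold for all large $n$.
\begin{itemize}
\item[a.] With $r=n^{-1/2}$ and $s=\kappa-2r$, formula \eqref{Fhat} satisfies
\[
\sup_{1\le h\le\infty}\ \sup_u|F_{x_h}(u)-\widehat F_h(u)|\le n^Ce^{-\pi\sqrt{\kappa n}} .
\]
\item[b.] The best attainable error satisfies
\[
n^{-C}e^{-\pi\sqrt{2\kappa n}}\le\mathcal E_\infty(n)\le
\sup_{1\le h\le\infty}\mathcal E_h(n)\le n^Ce^{-\pi\sqrt{2\kappa n}} .
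\]
The upper bound can be reached with nonnegative weights that sum to one.
\end{itemize}
\end{thm}

Hence accuracy $\delta$ for the stationary c.d.f.\ requires
$(1+o(1))\log^2\delta/(2\pi^2\kappa)$ normal components, and this number suffices at each
horizon. Negative weights bring no gain in the exponent. The model enters the exponent
only through its tail index. The optimal rate can also be reached from \eqref{Fhat} by a
finite-dimensional minimisation, as explained at the end of Appendix \ref{a:fin}.

\section{Higher orders}\label{s:pq}

The series of Section \ref{s:main} use only two facts: $\sigma_h^2\ge\omega$, and
$\sigma_h$ is independent of $\varepsilon_h$. They extend to other models once the weights
\eqref{weights} can be computed. The GJR-GARCH$(p,q)$, with $d:=\max(p,q)$ and nonnegative
coefficients, is
\[
\sigma_t^2=\omega+\sum_{i=1}^da_{i,t-i}\,\sigma_{t-i}^2,\qquad
a_{i,t}:=\beta_i+(\alpha_i+\lambda_i1_{\varepsilon_t<0})\varepsilon_t^2 .
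\]
Put $X_{0,t}:=\omega$ and $X_{i,t}:=\sum_{l=i}^da_{l,t+i-1-l}\,\sigma^2_{t+i-1-l}$ for
$1\le i\le d$, and let $Y_{i,t}:=X_{i,t}/\sum_{l=0}^dX_{l,t}$. For a multi-index
$\bm k=(k_0,\dots,k_d)$ with sum $|\bm k|$, define
\[
m_{h,\bm k}:=\E\Big(Y_{0,h}^{1/2}\prod_{i=0}^dY_{i,h}^{k_i}\Big).
\]
These numbers are known for $h=1$. Write $a_i:=a_{i,1}$ and $a:=a_1+\dots+a_d$. Let
$K_{\bm k\bm l}\ge0$ be the expected value of the coefficient of
$y_0^{l_0}\cdots y_d^{l_d}$ in the power series of
\begin{equation}\label{gf}
\frac{y_0^{k_0}\prod_{i=1}^d\big(a_i(y_0+y_1)+y_{i+1}\big)^{k_i}}
{\big(1+a-y_1-a(y_2+\dots+y_d)\big)^{|\bm k|+1/2}},\qquad y_{d+1}:=0 .
\end{equation}
That coefficient is a polynomial in $a_1,\dots,a_d$ divided by $(1+a)^{|\bm l|+1/2}$. In
the Gaussian case, $K_{\bm k\bm l}$ is therefore a finite sum of Tricomi functions, by
\eqref{tric} below.

\begin{prop}[GARCH$(p,q)$]\label{p:pq}
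For any innovations and any nonnegative coefficients,
\[
m_{h+1,\bm k}=\sum_{\bm l}K_{\bm k\bm l}\,m_{h,\bm l},\qquad
c_{h,j}=\sum_{l_2,\dots,l_d\ge0}\frac{(\hf)_{j+l_2+\dots+l_d}}{j!\,l_2!\cdots l_d!}\,
m_{h,(0,j,l_2,\dots,l_d)} .
\]
With these weights, formula \eqref{dens}, Corollary \ref{c:risk} and Theorem \ref{t:gen}
remain valid under their respective assumptions on $\varepsilon$. If $\sigma_h^2$ converges
in distribution, they hold for the limit with $c_{\infty,j}=\lim_hc_{h,j}$.
\end{prop}

\section{Conclusions}\label{s:conc}

The prediction distribution of a GARCH process has an exact series for all parameter
values, all i.i.d.\ innovations and all horizons, including the stationary limit. For the
stationary Gaussian GARCH(1,1), the number of normal components needed for a given accuracy
has been determined to first order.

Some questions are not settled here. It is not known whether prescribed variances such as
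\eqref{nodes} can attain the constant $2\kappa$ of Theorem \ref{t:opt}. The error bounds
refer to exact arithmetic, and the systems \eqref{sys} may need extended precision; no
numerical study has been carried out. No rates are proved for higher orders, or for
innovations other than normal scale mixtures. Finally, as in ALP, the results concern the
return of a single future period and not cumulated returns.

\appendix
\section{Proofs for the exact series}

The binomial series $(1-y)^{-a}=\sum_k(a)_ky^k/k!$, for $a>0$ and $0\le y<1$, is used
repeatedly. Its terms are nonnegative, so sums and expectations may be interchanged. For
$a,b>0$, real $c$ and an integer $i\ge0$, the substitution $aZ^2=bt$ gives
\begin{equation}\label{tric}
\E\frac{(aZ^2)^i}{(b+aZ^2)^c}=b^{i-c}\sqrt z\,(\hf)_i\,\Psi(i+\hf;\,i+\tfrac32-c;\,z),
\qquad z=\frac b{2a}.
\end{equation}
A Gaussian innovation has a sign that is independent of its square. Hence \eqref{HG}
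follows from \eqref{tric} with $i=0$ and $c=-r$.

\begin{proof}[Proof of Lemma \ref{l:rec}]
Let $v\ge\omega$, $a\ge0$ and $y:=\omega/v$. Then $\omega/(\omega+av)=y/(y+a)$ and
$y+a=(1+a)-(1-y)$. Therefore
\[
\phi_j(\omega+av)=\frac{(\hf)_j}{j!}\frac{y^{1/2}a^j}{(y+a)^{j+1/2}}
=\frac{(\hf)_j}{j!}\sum_{k=0}^\infty\frac{(j+\hf)_k}{k!}
\frac{a^j\,y^{1/2}(1-y)^k}{(1+a)^{j+k+1/2}} .
\]
Since $(\hf)_j(j+\hf)_k=(\hf)_k(k+\hf)_j$, setting $a=A$ and taking expectations gives
\begin{equation}\label{inter}
\E\,\phi_j(\omega+Av)=\sum_{k=0}^\infty\phi_k(v)P_{kj}.
\end{equation}
As $A_h$ is independent of $\sigma_h^2$, this proves \eqref{rec}. The binomial series at
$A/(1+A)$ shows that each row of $\bm P$ sums to one. The entries are positive because
$\Pr(A>0)>0$. For \eqref{PG}, condition on the sign of $\varepsilon$ and expand $A^j$ by
the binomial theorem. Then apply \eqref{tric} with $b=1+\beta$ and $c=j+k+\hf$.
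\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauss} and Corollary \ref{c:risk}]
Put $Y:=\omega/\sigma_h^2\in(0,1]$. By \eqref{weights},
\begin{equation}\label{mom}
\E\big(Y^{1/2}(1-Y)^j\big)=j!\,c_{h,j}/(\hf)_j .
\end{equation}
Conditioning on $\sigma_h$ gives
$f_{x_h}(u)=(2\pi\omega)^{-1/2}\E(Y^{1/2}e^{-\rho Y})$. Write
$e^{-\rho Y}=e^{-\rho}\sum_j\rho^j(1-Y)^j/j!$ and use \eqref{mom} to obtain \eqref{dens}.

The function multiplying $c_{h,j}$ in \eqref{dens} is the density of a symmetric variable
whose square, divided by $2\omega$, is Gamma with shape $j+\hf$. Termwise integration gives
the first two formulae of the corollary. Moreover
$c^{[n]}_{h,j}=\Pr(N_h=j,\ \max_{t\le h}N_t\le n)$ increases to $c_{h,j}$, which proves the
statements on truncation.

For \eqref{power}, expand $e^{-\rho Y}$ in powers of $\rho Y$. The series is dominated by
$e^\rho$, and $Y^m=\sum_{j\le m}(-m)_j(1-Y)^j/j!$, so \eqref{mom} applies again.
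\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Define $\Theta\in[0,\pi/2)$ by $\cos\Theta=Y^{1/2}$. The Chebyshev identity
\[
\cos((2m+1)\theta)=\cos\theta\sum_{j=0}^m\frac{(-m)_j(m+1)_j}{(\hf)_j\,j!}\sin^{2j}\theta
\]
and \eqref{mom} show that $\tau_{h,m}=\E\cos((2m+1)\Theta)$.

Let $\psi$ have bounded variation on $[0,\pi/2)$. Extend it to an even $2\pi$-periodic
function with $\psi(\pi-\theta)=-\psi(\theta)$. Its Fourier series contains only the
functions $\cos((2m+1)\theta)$, with coefficients
$\frac4\pi\int_0^{\pi/2}\psi(\theta)\cos((2m+1)\theta)\dd\theta$. For a function of
bounded variation, the partial sums are uniformly bounded and converge everywhere to the
mean $\bar\psi$ of the two one-sided limits \citep[Chapters II and III]{Zyg}. By dominated
convergence,
\[
\E\,\bar\psi(\Theta)=\frac4\pi\sum_{m=0}^\infty\tau_{h,m}
\int_0^{\pi/2}\psi(\theta)\cos((2m+1)\theta)\,\dd\theta .
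\]
For part a, take the monotone function
$\psi(\theta)=F_\varepsilon(u\cos\theta/\sqrt\omega)-F_\varepsilon(0)$. Then
$F_\varepsilon(0)+\bar\psi(\Theta)$ lies between $F_\varepsilon(u/\sigma_h)$ and the left
limit of $F_\varepsilon$ at $u/\sigma_h$. Its expectation thus lies between $\Pr(x_h<u)$
and $\Pr(x_h\le u)$. For part b, take
$\psi(\theta)=\omega^{-1/2}\cos\theta\,f_\varepsilon(u\cos\theta/\sqrt\omega)$, for which
$\E\,\bar\psi(\Theta)=\E(\sigma_h^{-1}f_\varepsilon(u/\sigma_h))=f_{x_h}(u)$.

In part c,
\[
f_{x_h}(u)=\frac{\Gamma(\frac{\nu+1}2)}{\Gamma(\hf)\Gamma(\frac\nu2)\sqrt{b\omega}}\,
\E\big(Y^{1/2}(1+\tilde\rho Y)^{-(\nu+1)/2}\big).
\]
Write $1+\tilde\rho Y=(1+\tilde\rho)-\tilde\rho(1-Y)$, expand in powers of $1-Y$, and use
\eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stat}]
Put $\Pi_k:=A_1\cdots A_k$, with $\Pi_0:=1$. Reversing time shows that $\sigma_h^2$ is
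distributed as $\omega\sum_{k=0}^{h-2}\Pi_k+\sigma_1^2\Pi_{h-1}$.

If $\E\log A<0$, then $\Pi_k\to0$ exponentially fast, almost surely. Thus $\sigma_h^2$
converges in distribution to $\sigma_\infty^2$, which has the same law as
$\omega+A\sigma_\infty^2$ with $A$ independent of $\sigma_\infty^2$. By \eqref{inter}, the
probability vector $c_{\infty,j}:=\E\,\phi_j(\sigma_\infty^2)$ is invariant. Each $\phi_j$
is bounded and continuous, so $c_{h,j}\to c_{\infty,j}$, and Scheff\'e's lemma gives
convergence in $\ell^1$. The two preceding proofs apply unchanged to $\sigma_\infty$.

The chain is irreducible and aperiodic. For such a chain, an invariant probability vector
is unique, has positive entries, and is the limit from any initial distribution. It is
proportional to the expected numbers of visits between two returns to $0$
\citep[Sections 1.7 and 1.8]{Norris}. The last fact is \eqref{inv}.

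If $\E\log A\ge0$, the random walk $\log\Pi_k$ almost surely does not drift to $-\infty$.
Hence $\sum_k\Pi_k=\infty$, and $\sigma_h^2\to\infty$ in probability. Then
$c_{h,0}=\E(\sqrt\omega/\sigma_h)\to0$, which excludes an invariant probability vector.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pq}]
The definitions give $\sigma_t^2=X_{0,t}+X_{1,t}$ and
$X_{i,t+1}=a_{i,t}\sigma_t^2+X_{i+1,t}$ for $1\le i\le d$, where $X_{d+1,t}:=0$. Write
$y_i$ for $Y_{i,h}$ and $a_i$ for $a_{i,h}$. From $h$ to $h+1$, the total $\sum_lX_{l,h}$
is multiplied by
\[
\Delta:=1+a-y_1-a(y_2+\dots+y_d)>0 .
\]
It follows that $Y_{0,h+1}=y_0/\Delta$ and
$Y_{i,h+1}=(a_i(y_0+y_1)+y_{i+1})/\Delta$ for $i\ge1$. The variable averaged in
$m_{h+1,\bm k}$ is therefore $y_0^{1/2}$ times \eqref{gf}. The binomial expansion of the
denominator converges because $\Delta>0$, and all its coefficients are nonnegative.
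Independence of the $a_i$ from the $y_i$ gives the recursion.

The formula for $c_{h,j}$ follows by expanding the last factor of
\[
\phi_j(\sigma_h^2)=\frac{(\hf)_j}{j!}\,y_0^{1/2}y_1^j\,(1-y_2-\dots-y_d)^{-j-1/2}.
\]
The series of Section \ref{s:main} were derived from \eqref{mom} and the independence of
$\sigma_h$ and $\varepsilon_h$, so they carry over. The statement on limits holds because
each $\phi_j$ is bounded and continuous.
\end{proof}

\section{Proofs for the finite formulae}\label{a:fin}

Rescaling the variances multiplies $\bm G$, $\bm H$ and $\bm b$ by a common constant and
leaves the weights unchanged. One may therefore take $\omega=2$. Let $\mu_h$ be the law of
$y_h:=\sigma_h^2-1\ge1$, so that $y_{h+1}=1+A_h(1+y_h)$. Put
\[
\zeta:=\pi/\sqrt s,\qquad v_k:=d_k-1=n^{-1}e^{\zeta(\sqrt n-\sqrt k)},\qquad
B(v):=\prod_{k=0}^{n-1}\frac{v-v_k}{v+v_k}.
\]
The letters $C$ and $c$ denote positive constants that may change from line to line. Up to
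the end of the proof of Theorem \ref{t:fin}, they depend only on $s$ and are uniform over
compact subsets of $(0,\infty)$.

Consider finite signed measures $\eta$ on $(0,\infty)$ with
$\int v^r|\eta|(\dd v)<\infty$, and write $\delta_v$ for a point mass. Let
$L_\eta(t):=\int e^{-tv}\eta(\dd v)$. Let $T\eta$ be the image of $\eta$ under
$v\mapsto1+A(1+v)$, averaged over $A$, so that $\mu_{h+1}=T\mu_h$. The norm of
$L^2((0,\infty),t^{-r-1}\dd t)$ is written $\|\cdot\|$. For $\eta$ of total mass zero, set
$\|\eta\|:=\|L_\eta\|$.

\begin{lemma}[The norm]\label{l:norm}
If $\eta$ and $\tilde\eta$ have total mass zero, then
\begin{align}
\langle\eta,\tilde\eta\rangle&=\Gamma(-r)\iint(v+\tilde v)^r\,\eta(\dd v)\,
\tilde\eta(\dd\tilde v),\label{ip}\\
\|T\eta\|&\le\bar a\,\|\eta\|.\label{contr}
\end{align}
The function $F_\eta(u):=\int\Phi(u/\sqrt{1+v})\,\eta(\dd v)$ satisfies
\begin{equation}\label{sup}
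\sup|F_\eta|\le r^{-1/2}\|\eta\|,\qquad \sup|F_\eta'|\le\|\eta\| .
\end{equation}
\end{lemma}

\begin{proof}
Zero mass gives
$L_\eta(t)L_{\tilde\eta}(t)=\iint(e^{-t(v+\tilde v)}-1)\,\eta(\dd v)\tilde\eta(\dd\tilde v)$.
Equation \eqref{ip} follows from $\int_0^\infty(e^{-tv}-1)t^{-r-1}\dd t=\Gamma(-r)v^r$ and
Fubini's theorem.

Next, $L_{T\eta}(t)=\E(e^{-t(1+A)}L_\eta(At))$, and $\|L_\eta(a\,\cdot)\|=a^{r/2}\|\eta\|$
for $a\ge0$. Minkowski's inequality gives \eqref{contr}.

With $t=\xi^2/2$, Fourier inversion gives
$F_\eta(u)=\pi^{-1}\int_0^\infty\sin(u\xi)e^{-t}L_\eta(t)\,\dd\xi/\xi$. Hence
\[
|F_\eta|\le\int_0^\infty e^{-t}|L_\eta(t)|\frac{\dd t}t,\qquad
|F_\eta'|\le\int_0^\infty e^{-t}|L_\eta(t)|\frac{\dd t}{\sqrt t}.
\]
By the Cauchy--Schwarz inequality, these integrals are at most $\Gamma(r)^{1/2}\|\eta\|$
and $\Gamma(r+1)^{1/2}\|\eta\|$. Finally, $r\Gamma(r)=\Gamma(r+1)\le1$.
\end{proof}

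The following classical identities are needed twice. They hold for $x,v,d>0$:
\begin{equation}\label{newman}
\frac{|v-d|}{v+d}=\tanh\frac{|\log(v/d)|}2,\qquad
-\log\tanh\frac x2=\int_x^\infty\frac{\dd y}{\sinh y},\qquad
\int_0^\infty\frac{y\,\dd y}{\sinh y}=\frac{\pi^2}4 .
\end{equation}

\begin{lemma}[Size of $B$]\label{l:B}
For $v\ge1$, one has $|B(v)|\le Cn^{s+1}e^{-\pi\sqrt{sn}}v^s$.
\end{lemma}

\begin{proof}
Put $z:=\log(v_0/v)\le\zeta\sqrt n-\log n$. Since $e^{-sz}=n^se^{-\pi\sqrt{sn}}v^s$, the
claim is that $|B(v)|\le Cne^{-sz}$. For $z\le0$ this follows from $|B(v)|\le1$.

Let $z>0$, and let $N(x)$ count the indices $0\le k<n$ with
$|\log(v/v_k)|=|\zeta\sqrt k-z|\le x$. For $x<\log n$, these are all the integers in the
interval $[(z-x)_+^2/\zeta^2,\,(z+x)^2/\zeta^2]\subset[0,n)$. Its length is at least
$4zx/\zeta^2$, so $N(x)\ge4zx/\zeta^2-1$. By \eqref{newman},
\begin{align*}
-\log|B(v)|=\int_0^\infty\frac{N(x)}{\sinh x}\,\dd x
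&\ge\frac{4z}{\zeta^2}\int_{1/n}^{\log n}\frac{x\,\dd x}{\sinh x}-\log\coth\frac1{2n}\\
&\ge\frac{4z}{\zeta^2}\Big(\frac{\pi^2}4-\frac{C\log n}n\Big)-\log(2n+1).
\end{align*}
As $\pi^2/\zeta^2=s$ and $z\le\zeta\sqrt n$, this is at least $sz-\log n-C$.
\end{proof}

Let $\mathcal R_n$ be the space of functions $p(v)/\prod_{k<n}(v+v_k)$, where $p$ is a
polynomial of degree at most $n$.

\begin{lemma}[Interpolation]\label{l:int}
There are $\ell_0,\dots,\ell_n\in\mathcal R_n$, with sum one, such that for $v\ge1$
\[
\Big\|\delta_v-\sum_{k=0}^n\ell_k(v)\delta_{v_k}\Big\|\le\epsilon_nv^{s+r},\qquad
\epsilon_n:=Cr^{-3/2}n^{s+2}e^{-\pi\sqrt{sn}} .
\]
\end{lemma}

\begin{proof}
For $v$ different from the $v_k$, consider the partial fraction expansion in $z$
\begin{equation}\label{pf}
R(z):=\frac{B(v)B(z)(v_n-v)}{(z+v)(z+v_n)}=\frac1{z+v}-\sum_{k=0}^n\frac{\ell_k(v)}{z+v_k}.
\end{equation}
The residue at $-v$ equals one because $B(v)B(-v)=1$. The remaining residues show that
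$\ell_n(v)=B(v)/B(v_n)$, and that for $k<n$ the function $\ell_k(v)$ is a constant multiple
of $B(v)(v_n-v)/(v-v_k)$. Thus $\ell_k\in\mathcal R_n$, and \eqref{pf} extends to all $v>0$
by continuity. Since $R(z)=O(z^{-2})$ at infinity, the $\ell_k$ sum to one.

The function $e(t):=e^{-tv}-\sum_k\ell_k(v)e^{-tv_k}$ has Laplace transform $R$ and
vanishes at $0$. On the imaginary axis $|B|=1$, and $v_n=1/n\le v$. Therefore
\[
|R(\mathrm iy)|\le\frac{|B(v)|\,v}{\sqrt{y^2+v^2}\,\sqrt{y^2+n^{-2}}} .
\]
Fourier inversion, with the integral split at $|y|=1/n$ and $|y|=v$, gives
$|e(t)|\le|B(v)|(2+\log(nv))/\pi$. Plancherel's theorem gives
$\int_0^\infty e'(t)^2\dd t\le B(v)^2v/2$, so that $e(t)^2\le B(v)^2vt/2$. Use the first
bound for $t>1/v$ and the second for $t\le1/v$:
\[
\|e\|^2\le B(v)^2v^r\Big(\frac1{2(1-r)}+\frac{(2+\log(nv))^2}{\pi^2r}\Big).
\]
Since $\log v\le2v^{r/2}/r$, it follows that $\|e\|\le Cr^{-3/2}n|B(v)|v^r$. Lemma
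\ref{l:B} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fin}]
Let $\mathcal A$ be the affine space of measures $\sum_kw_k\delta_{v_k}$ of total mass one.
Distinct exponentials are linearly independent. Hence a signed measure $\mu$ of mass one
has a unique nearest point $J\mu$ in $\mathcal A$, and
$\|J\mu-J\tilde\mu\|\le\|\mu-\tilde\mu\|$. This point is characterised by the orthogonality
of $\mu-J\mu$ to all differences $\delta_{v_{i+1}}-\delta_{v_i}$. By \eqref{ip}, its weights
are the unique solution of
\[
\bm{DGw}=\bm D\Big(\int(v_i+v)^r\mu(\dd v)\Big)_{i=0}^n,\qquad\one'\vw=1 .
\]
The integral equals $b_i$ for $\mu=\mu_1$, and it equals $H_{ik}$ for $\mu=T\delta_{v_k}$.
So the first two systems in \eqref{sys} are nonsingular. With
$\hat\mu_h:=\sum_kw_{h,k}\delta_{v_k}$, they state that $\hat\mu_1=J\mu_1$ and
$\hat\mu_{h+1}=JT\hat\mu_h$.

Integrating Lemma \ref{l:int} against $\mu_h$ gives
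$\|\mu_h-J\mu_h\|\le\epsilon_n\E\,y_h^{s+r}$. By \eqref{contr},
\begin{equation}\label{step}
\|\mu_{h+1}-\hat\mu_{h+1}\|\le\|\mu_{h+1}-J\mu_{h+1}\|+\|JT\mu_h-JT\hat\mu_h\|
\le\epsilon_n\E\,y_{h+1}^{s+r}+\bar a\,\|\mu_h-\hat\mu_h\| .
\end{equation}
Induction yields
\begin{equation}\label{normerr}
\|\mu_h-\hat\mu_h\|\le C\epsilon_nS_h .
\end{equation}
With $\eta:=\mu_h-\hat\mu_h$, one has $F_{x_h}(u)-\widehat F_h(u)=\E F_\eta(u/\sqrt W)$.
Both error bounds now follow from \eqref{sup}, because
$\E W^{-1/2}=\sqrt{2\pi}f_\varepsilon(0)$.

Suppose that $\E A^\gamma<1$, where $\gamma:=s+r$. Jensen's inequality gives $\bar a<1$ and
$\E\log A<0$. Apply to \eqref{model} the subadditivity of $v^\gamma$ if $\gamma\le1$, and
Minkowski's inequality if $\gamma>1$. With $\gamma_*:=\max(1,\gamma)$, this gives
\begin{equation}\label{mombd}
(\E\,\sigma_h^{2\gamma})^{1/\gamma_*}\le\sigma_1^{2\gamma/\gamma_*}
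+\frac{\omega^{\gamma/\gamma_*}}{1-(\E A^\gamma)^{1/\gamma_*}} .
\end{equation}
The same bound holds for $h=\infty$ by Fatou's lemma. Thus $\sup_hS_h<\infty$.

The map $JT$ is then a contraction of $\mathcal A$. It has a unique fixed point
$\hat\mu_\infty$, and the fixed-point equation is the third system in \eqref{sys}. Since
$\mu_\infty=T\mu_\infty$, inequality \eqref{step} holds with both indices equal to $\infty$.
Solving it gives \eqref{normerr} for $h=\infty$.
\end{proof}

The lower bound in Theorem \ref{t:opt} uses a test function that annihilates a given
mixture and has small total variation.

\begin{lemma}[Test function]\label{l:test}
For $n\ge2$ and arbitrary $d_1,\dots,d_n>0$, put
\[
B_*(v):=\prod_{k=1}^n\frac{v-d_k}{v+d_k},\qquad
g(v):=B_*(v)^2\Big(\frac v{(1+v)^2}\Big)^{1/n}.
\]
There is a continuously differentiable $\psi$ on $(0,\infty)$, tending to zero at both ends,
such that $\E\,\psi(vZ^2)=g(v)$ for all $v>0$ and $\int_0^\infty|\psi'|\le Cn^5$. The
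constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\theta:=\pi/2+1/n$. In the sector $|\arg v|\le\theta$,
\[
\Big|\frac{v-d_k}{v+d_k}\Big|^2\le\frac{1+\sin(1/n)}{1-\sin(1/n)},\qquad
|1+v|\ge c(1+|v|).
\]
So $g$ is analytic there, and $|g(v)|\le C\min(|v|,1/|v|)^{1/n}$. Define
$\tilde g(z):=\int_0^\infty g(v)v^{-z-1}\dd v$ for $|\Re z|\le1/(2n)$. Rotating the path
of integration to $\arg v=-\theta\,\mathrm{sgn}(\Im z)$ gives
$|\tilde g(z)|\le Cne^{-\theta|\Im z|}$.

In the same strip, Stirling's formula for $\E|Z|^{2z}=2^z\Gamma(z+\hf)/\sqrt\pi$ gives
$|\E|Z|^{2z}|^{-1}\le C(1+|\Im z|)e^{\pi|\Im z|/2}$. Set
\[
\psi(y):=\frac1{2\pi\mathrm i}\int_{\Re z=0}\frac{\tilde g(z)}{\E|Z|^{2z}}\,y^z\,\dd z .
\]
The fraction is at most $Cn(1+|\Im z|)e^{-|\Im z|/n}$ in modulus. Fubini's theorem and
Mellin inversion give $\E\,\psi(vZ^2)=g(v)$. Moving the line of integration to
$\Re z=\pm1/(2n)$ gives
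\[
|\psi(y)|+|y\psi'(y)|\le Cn^4\min(y,1/y)^{1/(2n)} .
\]
The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Constants may now depend on the parameters and on $\sigma_1^2$, but not on $h$ or $n$. Take
$n$ large, and let $r=n^{-1/2}$, $s=\kappa-2r$ and $\gamma=s+r=\kappa-r$.

\emph{Part a.} The function $x\mapsto\E A^x$ is convex. It equals one at $0$ and at
$\kappa$, and it is below one in between. Hence $1-\bar a\ge cr$ and
$1-\E A^\gamma\ge cr$. By \eqref{mombd},
\[
M:=\sup_{h\le\infty}\E\,y_h^\gamma\le n^C,\qquad\sup_{h\le\infty}S_h\le n^C .
\]
Since $\sqrt{sn}=\sqrt{\kappa n}-O(1)$, part a follows from \eqref{bound}.

\emph{Upper bound in part b.} Construct the nodes $v_k$ and the functions $\ell_k$ with
$m:=2n-1$ in place of $n$. Fix $h\le\infty$, and let $\tilde\mu$ be the law of
$\min(y_h,v_0)$. By \eqref{ip}, $\|\delta_v-\delta_{v_0}\|^2\le Cv^r/r$ for $v>v_0$.
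Therefore
\[
\|\mu_h-\tilde\mu\|\le Cr^{-1/2}v_0^{-s}M=Cr^{-1/2}m^se^{-\pi\sqrt{sm}}M .
\]

Apply $n$-point Gaussian quadrature to the positive measure
$\tilde\mu(\dd v)/\prod_{k<m}(v+v_k)$ on $[1,v_0]$. The rule has positive weights and nodes
in that interval, and it is exact for polynomials of degree $m$. Multiplying its weights by
$\prod_{k<m}(v+v_k)$ gives a positive measure $\mu^*$ with $n$ atoms, which agrees with
$\tilde\mu$ on $\mathcal R_m$. (If $\tilde\mu$ has at most $n$ support points, take
$\mu^*=\tilde\mu$.) As $1\in\mathcal R_m$, the measure $\mu^*$ is a probability.

A moment bound for $\mu^*$ is needed next. Let $p:=\lceil\kappa\rceil$ and
$0\le k\le m-p$. The function $\prod_{i=k}^{k+p-1}v/(v+v_i)$ belongs to $\mathcal R_m$, and
it is at least $2^{-p}$ on $[v_k,\infty)$. Since $p\ge\gamma$ and $v_i/v_{i+1}\le e^\zeta$,
it is also at most
\[
\min(1,v/v_{k+p-1})^p\le C(v/v_k)^\gamma .
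\]
Integrating it against $\mu^*$ and $\tilde\mu$ gives
$\mu^*([v_k,\infty))\le Cv_k^{-\gamma}M$. As $v_{m-p}\le C$,
\[
\int v^\gamma\,\mu^*(\dd v)\le v_{m-p}^\gamma
+\sum_{k=1}^{m-p}v_{k-1}^\gamma\,\mu^*([v_k,\infty))\le CmM .
\]

Each $\ell_k$ has the same integral under $\tilde\mu$ and $\mu^*$. Integrating Lemma
\ref{l:int} against $\tilde\mu-\mu^*$ thus gives
\[
\|\tilde\mu-\mu^*\|\le\epsilon_m\int v^\gamma(\tilde\mu+\mu^*)(\dd v)\le C\epsilon_mmM .
\]
Because $\sqrt{sm}=\sqrt{2\kappa n}-O(1)$, one concludes that
\begin{equation}\label{best}
\|\mu_h-\mu^*\|\le n^Ce^{-\pi\sqrt{2\kappa n}} .
\end{equation}
The upper bound follows from \eqref{sup}.

\emph{Lower bound in part b.} Let $F^*(u)=\sum_{k=1}^nw_k\Phi(u/\sqrt{d_k})$ have arbitrary
real weights and positive variances, and put $\delta:=\sup|F_{x_\infty}-F^*|$. Take $g$ and
$\psi$ from Lemma \ref{l:test}. Since $g(d_k)=0$, integration by parts gives
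\begin{equation}\label{dual}
\E\,g(\sigma_\infty^2)=\int\psi(u^2)\,\dd(F_{x_\infty}-F^*)(u)\le Cn^5\delta .
\end{equation}

The variable $A$ has a density $f_A$ that is bounded away from zero on
$[\beta+1,\beta+2]$. By stationarity and \eqref{KG}, there is $y_*\ge0$ such that, for
$v\ge e^{y_*}$, the density of $\sigma_\infty^2$ at $v$ satisfies
\[
\E\Big(\frac1{\sigma_\infty^2}f_A\Big(\frac{v-\omega}{\sigma_\infty^2}\Big)\Big)
\ge\frac cv\,\Pr\Big(\frac{v-\omega}{\beta+2}\le\sigma_\infty^2\le
\frac{v-\omega}{\beta+1}\Big)\ge cv^{-\kappa-1}.
\]
Let $L:=\pi\sqrt{2n/\kappa}$. For $y_*\le y\le y_*+L$ one has $g(e^y)\ge cB_*(e^y)^2$,
because $L/n$ is bounded. By \eqref{newman}, the nonpositive function $\log B_*(e^y)^2$ has
integral $-n\pi^2$ over the real line, whatever the $d_k$. Since $g\ge0$, Jensen's
inequality on $[y_*,y_*+L]$ gives
\[
\E\,g(\sigma_\infty^2)\ge c\int_{y_*}^{y_*+L}B_*(e^y)^2e^{-\kappa y}\,\dd y
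\ge cL\exp\Big(-\frac{n\pi^2}L-\frac{\kappa L}2\Big)=cLe^{-\pi\sqrt{2\kappa n}} .
\]
Together with \eqref{dual}, this proves the lower bound.
\end{proof}

The optimal rate can be obtained from the finite formula as follows. Keep the above $r$ and
$s$, and compute $\hat\mu_h$ from \eqref{sys} with $2n$ in place of $n$. Then choose a
probability measure with at most $n$ atoms whose distance from $\hat\mu_h$ is within a
factor two of the infimum. By \eqref{ip}, the squared distance is an explicit finite sum.
By \eqref{normerr}, \eqref{best} and the triangle inequality, the chosen measure also
satisfies \eqref{best}, with a larger $C$.

\end{document}
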